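\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}[1]{{\rm e}^{#1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\caF}{{\mathcal F}}
\newcommand{\caS}{{\mathcal S}}

\begin{document}

\title[Line spectrum of the charged oscillator]{A short derivation of the line spectrum of a quantum oscillator in a photon field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}
{\small
{\bf Abstract.}
Betz and Castrigiano proved that the effective density of states of a charged oscillator continues analytically, and that its singularities are approximated by simple poles whose weights are the multiplicities of the uncoupled energy levels. We give a short proof of this theorem and of the formulae for the partition function on which it rests. The multiplicities come from one application of the residue theorem, and no singularities have to be followed through iterated convolutions. The argument also reduces the error of the approximation to a single logarithm, which is optimal.
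}

\vspace{1mm}
\noindent
{\footnotesize {\it 2020 Math.\ Subj.\ Class.:} 81V10, 82B10, 44A10}
\end{quote}

\section{Introduction}

A harmonically bound charge interacting with the quantized radiation field, in the dipole approximation and without the $A^2$ term, has a quadratic Hamiltonian. Its partition function, divided by that of the free field, can therefore be computed. After renormalization and removal of the ultraviolet cutoff, the quotient is
\begin{equation}\label{Z}
Z(\beta)=\Big[\frac{\rho}{2\pi}\,\e{-2\rho\ln(\rho)\sin\varphi}\,\big|\Gamma(\ii\rho\,\e{-\ii\varphi})\big|^2\Big]^3,
\qquad \rho=\frac{\eta\beta}{2\pi}.
\end{equation}
Here $\beta$ is the inverse temperature, $\eta$ is the frequency of the oscillator, and $\sin\varphi$ is proportional to the square of the charge. The formula is due to Castrigiano and Kokiantonis \cite{CK87}, who used path integrals. Their omission of the $A^2$ term was criticized in \cite{FLO88}; we take the model as given.

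Betz and Castrigiano \cite{BC10} derived \eqref{Z} rigorously and analysed its inverse Laplace transform, the \textbf{effective measure of states}. This positive measure consists of an atom at the ground state energy and a density $\phi$. Their main theorem describes the analytic continuation of $\phi$. Up to logarithmic errors, the $j$-th excited level of the oscillator turns into a pair of simple poles, that is, into a Lorentz profile, and the mass of this profile is the multiplicity $\binom{j+2}{2}$ of the level. For the analogous density of an oscillator with Drude damping, see \cite{HZ95,In02}.

The purpose of this paper is to give a simpler proof. Apart from the contribution of the ground state energy, $\ln Z$ is the Laplace transform of a meromorphic function $g$, so that $\phi$ is a translate of $\sum_{n\ge1}g^{*n}/n!$. In \cite{BC10}, each convolution power is continued across the cuts, its singular part and remainder are controlled by induction on $n$, and two recursions for the residues are solved by generating functions.

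We avoid these steps by exponentiating first. If the ray of integration in the Laplace transform of $g$ is turned across a line of poles, the integral changes by $\pm3\sum_{j\ge1}x^j/j$, where $x=\exp(-\beta\eta\,\e{-\ii\varphi})$. Its exponential is thus multiplied by
\begin{equation}\label{factor}
(1-x)^{-3}=\sum_{j\ge0}\binom{j+2}{2}x^j
\qquad\text{or}\qquad
(1-x)^3,
\end{equation}
according to the direction of the crossing. In the Laplace inversion integral, $x^j$ acts as a translation. Hence, seen from one side of the line, all singularities are multiples of translates of a single function, and their weights can be read off from \eqref{factor}. This also explains the multiplicities: the first factor is the partition function of an uncoupled oscillator of complex frequency $\eta\,\e{-\ii\varphi}$, without its zero-point energy.

The idea comes from \'Ecalle's theory of resurgent functions \cite{Ec81}. In that language \eqref{factor} is a power of the Stokes factor of the Stirling series, and the function $K$ below is a major; both notions are worked out for the Gamma function by Sauzin \cite{Sa14,Sa21}. One could obtain the singularities of $\phi$ from that theory, using the theorem that exponentials of resurgent series are resurgent \cite{Sa12}. That theorem rests on estimates for iterated convolutions, and we use neither it nor any other result of the theory. From \cite{BC10} we keep the normal mode computation, the route to the ultraviolet limit, Binet's formula and the convolution series. We shorten the continuum limit by working in $L^2$, and we write $g$ in a form that is visibly positive. No result of \cite{BC10} is assumed.

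Section \ref{results} contains the model and the statements. Formula \eqref{Z} is derived in Section \ref{partition}. Section \ref{measure}, which depends on Section \ref{partition} only through that formula, treats the measure of states.

\section{Model and main results}\label{results}

\subsection{The charged oscillator}

We use units with $\hbar=c=m=1$, where $m$ is the mass of the particle, and write $\bbN=\{1,2,\dots\}$. The charge $e$ determines the angle $\varphi\in\,]0,\frac\pi2]$ through $\sin\varphi=\eta e^2/3$.

Let $\caF$ be the symmetric Fock space over $L^2(\bbR^3\times\{1,2\})$. An integral sign without limits denotes integration over $k\in\bbR^3$ and summation over $\sigma=1,2$. The field energy $H_{\rm f}$ is the second quantization of $\omega(k,\sigma)=|k|$. Choose measurable real polarization vectors such that $u_1(k),u_2(k),k/|k|$ are orthonormal. For a cutoff parameter $\gamma>0$ put
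\[
y(k,\sigma)=\frac{e\,u_\sigma(k)}{\sqrt{2\pi^2|k|}}\,1_{\{|k|<\gamma\eta\}},
\qquad
E_\gamma=\frac{3\eta}{\pi}\sin\varphi\,\ln(1+\gamma).
\]
Both $y$ and $y/\sqrt\omega$ are square integrable. With $q$ the momentum of the particle, the Hamiltonian on $L^2(\bbR^3,\dd q)\otimes\caF$ is
\begin{equation}\label{H}
H=\frac12\big(q^2-\eta^2\Delta_q\big)+H_{\rm f}
+\frac{a^*(q\cdot y)+a(q\cdot y)}{\sqrt2}
+\frac12\int\frac{(q\cdot y)^2}{\omega}-E_\gamma .
\end{equation}
The last two terms renormalize the mass and the energy. (In \cite{BC10} the first of them is printed with an extra factor $2m\eta^2$. The coefficient in \eqref{H}, which completes the square, is the one that enters the determinants computed there.)

To discretize the field, divide $\bbR^3$ into cubes with vertices in $(\frac1N\bbZ)^3$ and keep those that meet the ball $B(0,N)$. Taking each of them with both polarizations gives cells $Q_1,\dots,Q_n$, with normalized indicator functions $\psi_1,\dots,\psi_n$. Let $P_N$ be the orthogonal projection onto their span, and let $\caF_N$ be the Fock space over that span. We denote by $H_{{\rm f},N}$ and $H_N$ the compressions of $H_{\rm f}$ to $\caF_N$ and of $H$ to $L^2(\bbR^3)\otimes\caF_N$.

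\subsection{Main results}

The four theorems below correspond to Theorems 3.2, 3.3, 3.5 and 3.6 of \cite{BC10}. The first two concern the partition function.

\begin{theorem}\label{thm cutoff}
For all $\beta>0$ and $N\in\bbN$, the operators $\e{-\beta H_N}$ and $\e{-\beta H_{{\rm f},N}}$ are trace class. As $N\to\infty$, the quotient of their traces converges to
\begin{equation}\label{Zgamma}
Z(\beta;\gamma)=\bigg[2\pi\rho\,\e{-2\rho\ln(1+\gamma)\sin\varphi}
\prod_{l=1}^\infty\Big(1+\frac{\rho^2}{l^2}+\frac{4\rho\sin\varphi}{\pi l}\arctan\frac{\gamma\rho}{l}\Big)\bigg]^{-3}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm limit}
As $\gamma\to\infty$, $Z(\beta;\gamma)$ converges to the function $Z(\beta)$ of \eqref{Z}. This function is the Laplace transform of a positive Borel measure $\mu_\varphi$.
\end{theorem}

The limits are computed in Section \ref{partition}, and positivity is shown in Section \ref{positivity}. To describe $\mu_\varphi$, put
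\[
\omega_\varphi=\frac{3\eta}{\pi}\Big(\sin\varphi+\big(\tfrac\pi2-\varphi\big)\cos\varphi\Big),
\qquad
p_j=\omega_\varphi+j\eta\,\e{-\ii\varphi}\quad(j\in\bbZ\setminus\{0\}),
\]
and $\caS=\{\omega_\varphi+s\,\e{\pm\ii\varphi}:s\in\bbR,\ |s|\ge\eta\}$.

\begin{theorem}\label{thm structure}\hspace*{\fill}
\begin{itemize}
\item[i)] We have $\mu_\varphi=\delta_{\omega_\varphi}+1_{[\omega_\varphi,\infty[}\,\phi(\omega)\,\dd\omega$, where $\phi$ is continuous and strictly positive on $[\omega_\varphi,\infty[$, and $\phi(\omega_\varphi)=\frac\pi\eta\sin\varphi$.
\item[ii)] The function $\phi$ extends analytically to $\bbC\setminus\caS$ and is unbounded near every $p_j$ and $\overline{p_j}$. The open segments into which these points divide $\caS$ are cuts: $\phi$ continues analytically across each of them from either side, and the two continuations differ.
\end{itemize}
\end{theorem}

The main theorem compares $\phi$ with the \textbf{Lorentz profiles}
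\[
\ell_j(z)=\frac{1}{2\pi\ii}\Big(\frac1{z-\overline{p_j}}-\frac1{z-p_j}\Big),\qquad j\in\bbN,
\]
which are probability densities on the real line.

\begin{theorem}\label{thm main}
Let $0<\varphi<\frac\pi2$ and $N\in\bbN$. For $z=\omega_\varphi+s\,\e{\ii\chi}$ with $0<s<N\eta$ and $|\chi|<\frac\pi2$, write
\[
\phi(z)=
\begin{cases}
\displaystyle\phantom{-}\sum_{j=1}^N\binom{j+2}{2}\ell_j(z)+h_N(z)&\text{if }|\chi|<\varphi,\\[4mm]
\displaystyle-\sum_{j=1}^3(-1)^j\binom3j\ell_j(z)+\tilde h_N(z)&\text{if }|\chi|>\varphi.
\end{cases}
\]
Then $h_N$ and $\tilde h_N$ are analytic apart from the singular points and cuts of Theorem \ref{thm structure}. In their respective regions they are bounded in modulus by
\[
C\,(1+|\ln\delta|),\qquad \delta=\big|\varphi-|\chi|\big|,
\]
where $C$ depends only on $N$ and the parameters $\varphi,\eta$ of the model.
\end{theorem}

The proofs of both theorems are completed in Section \ref{singularities}. There we find, more precisely, that for $j\in\bbN$
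\begin{equation}\label{local}
\phi(z)=c_j\Big(\ell_j(z)+\frac{\ii\sin\varphi}{2\eta}\ln|z-p_j|\Big)+O(1)\qquad(z\to p_j),
\end{equation}
with $c_j=\binom{j+2}{2}$ inside the cone $|\chi|<\varphi$ and $c_j=-(-1)^j\binom3j$ outside it.

\medskip
\noindent\textbf{Remark.}
In \cite{BC10} the error bound has the form $C(1+|\ln\delta|^p)$, with $p=\eta N$ in the statement and $p=2\pi N$ in the proof. Theorem \ref{thm main} gives this bound for every $p\ge1$. It cannot hold for any $p<1$, as one sees from \eqref{local} with $j=1$, $s=(1-\delta)\eta$ and $\chi=\delta-\varphi$. The endpoints of the range of $\varphi$ must be excluded from Theorem \ref{thm main}. At $\varphi=0$ the oscillator is uncoupled and its measure of states is discrete. At $\varphi=\frac\pi2$ the lines of poles merge in pairs, and our proof gives the weights $\binom{j+5}{5}$ in place of $\binom{j+2}{2}$.

\section{The partition function}\label{partition}

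\subsection{Finitely many modes}

Put $\omega_i=\int\psi_i^2\,\omega>0$ and $y_i=\int\psi_i\,y\in\bbR^3$. For $\nu\ge0$ define the $3\times3$ matrices
\[
S_N(\nu)=\sum_{i=1}^n\frac{\omega_i\,y_iy_i^T}{\omega_i^2+\nu^2},
\qquad
S(\nu)=\int\frac{\omega\,yy^T}{\omega^2+\nu^2}.
\]
By the Cauchy--Schwarz inequality, $(v\cdot y_i)^2\le\omega_i\int_{Q_i}(v\cdot y)^2/\omega$ for $v\in\bbR^3$. Therefore
\begin{equation}\label{order}
0\le S_N(\nu)\le S_N(0)\le S(0).
\end{equation}
With $a_i=a(\psi_i)$, compression turns $H_{\rm f}$ into $\sum_i\omega_ia_i^*a_i$ and $a(q\cdot y)$ into $\sum_i(q\cdot y_i)a_i$. In the coordinates $x_0=q/\eta\in\bbR^3$ and $x_i=(a_i+a_i^*)/\sqrt{2\omega_i}$ we thus have
\[
H_N=\frac12(-\Delta+x\cdot Ax)-\frac12\sum_i\omega_i-E_\gamma,
\qquad
A=\begin{pmatrix}\eta^2(1+S(0))&\eta B^T\\ \eta B&D\end{pmatrix},
\]
where $D=\operatorname{diag}(\omega_i^2)$ and $B$ has the rows $\sqrt{\omega_i}\,y_i^T$. The operator $H_{{\rm f},N}$ has the same form, with $D$ in place of $A$ and without $E_\gamma$. The Schur complement of $D+\nu^2$ in $A+\nu^2$ is
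\[
T_N(\nu)=\nu^2+\eta^2+\eta^2\big(S(0)-S_N(\nu)\big),
\]
so $\det(A+\nu^2)=\det(D+\nu^2)\det T_N(\nu)$. By \eqref{order}, $T_N(0)$ is positive definite, and hence so is $A$.

Both operators are therefore finite sums of independent oscillators, and the traces are finite. A normal mode of frequency $\lambda$ contributes the reciprocal of
\[
2\sinh\frac{\beta\lambda}{2}=\beta\lambda\prod_{l=1}^\infty\Big(1+\frac{\lambda^2}{\nu_l^2}\Big),
\qquad \nu_l=\frac{2\pi l}{\beta}.
\]
Multiplying over the eigenvalues $\lambda^2$ of $A$ and of $D$, we get
\begin{equation}\label{ratio}
\frac{\Tr\e{-\beta H_N}}{\Tr\e{-\beta H_{{\rm f},N}}}
=\frac{\e{\beta E_\gamma}}{\beta^3\sqrt{\det T_N(0)}}\,
\prod_{l=1}^\infty\frac1{\det\big(\nu_l^{-2}T_N(\nu_l)\big)}.
\end{equation}

\subsection{The continuum limit}

Let $\tilde\omega_N=\sum_i\omega_i1_{Q_i}$. For $\nu>0$,
\[
S_N(\nu)=\int\frac{\tilde\omega_N}{\tilde\omega_N^2+\nu^2}\,(P_Ny)(P_Ny)^T\longrightarrow S(\nu),
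\]
because $P_Ny\to y$ in $L^2$, while the scalar factor is bounded by $1/(2\nu)$ and converges pointwise. Since $S(\nu)\to S(0)$ as $\nu\to0$, \eqref{order} then forces $S_N(0)\to S(0)$, that is, $T_N(0)\to\eta^2$.

The integral of $\sum_\sigma u_\sigma u_\sigma^T=1-kk^T/|k|^2$ over the unit sphere is $8\pi/3$ times the identity. Hence
\[
S(0)-S(\nu)=\frac{4e^2}{3\pi}\int_0^{\gamma\eta}\frac{\nu^2\,\dd r}{r^2+\nu^2}
=\frac{4\nu\sin\varphi}{\pi\eta}\arctan\frac{\gamma\eta}{\nu}.
\]
As $\eta/\nu_l=\rho/l$, the matrix $\nu_l^{-2}T_N(\nu_l)$ converges to the $l$-th factor of the product in \eqref{Zgamma} times the identity. By \eqref{order} it is $1+O(l^{-2})$ uniformly in $N$, so we may take the limit in \eqref{ratio} factor by factor. This proves Theorem \ref{thm cutoff}.

\subsection{The ultraviolet limit}

Let $v(x)=\frac2\pi\arctan\frac1x-1_{\{x\le1\}}$ for $x>0$. The function $v(x)/x$ is piecewise continuous and $O((1+x)^{-2})$. Its integral over $]0,\infty[$ vanishes, since $v(1/x)=-v(x)$ for $x\ne1$. So its Riemann sums $\sum_lv(l/s)/l$ tend to $0$ as $s\to\infty$. With $b_l=\frac{4\rho\sin\varphi}{\pi l}\arctan\frac{\gamma\rho}{l}$ and Euler's constant $\gamma_{\rm E}$, this gives
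\[
\sum_{l=1}^\infty b_l=2\rho\sin\varphi\sum_{l\le\gamma\rho}\frac1l+o(1)
=2\rho\sin\varphi\,\big(\ln(\gamma\rho)+\gamma_{\rm E}\big)+o(1)\qquad(\gamma\to\infty).
\]
Put $w=\ii\rho\,\e{-\ii\varphi}$, so that $\Re w=\rho\sin\varphi$. Since $0\le b_l\le2\rho/l$, we have $(1+\rho^2/l^2+b_l)\,\e{-b_l}=1+O(l^{-2})$ uniformly in $\gamma$. The Weierstrass product for $1/\Gamma$ now yields
\[
\prod_{l=1}^\infty\Big(1+\frac{\rho^2}{l^2}+b_l\Big)\e{-b_l}
\longrightarrow\prod_{l=1}^\infty\Big|\Big(1+\frac wl\Big)\e{-w/l}\Big|^2
=\frac{\e{-2\gamma_{\rm E}\rho\sin\varphi}}{\rho^2\,|\Gamma(w)|^2}.
\]
Inserting the last two displays into \eqref{Zgamma} gives \eqref{Z}.

\section{The effective measure of states}\label{measure}

For fixed $\varphi$, $Z$ depends only on $\eta\beta$. We may therefore rescale the energy and assume $\eta=1$.

\subsection{Positivity}\label{positivity}

Put $q_j=j\,\e{-\ii\varphi}$ and
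\begin{equation}\label{g}
g(z)=\sum_{j\ne0}\frac{3}{2\pi\ii j}\Big(\frac1{z-\overline{q_j}}-\frac1{z-q_j}\Big)
=\frac{3\sin\varphi}{\pi}\sum_{j\ne0}\frac1{(z-q_j)(z-\overline{q_j})}.
\end{equation}
The first sum displays the poles and residues of this meromorphic function. The second shows that $g>0$ on $\bbR$ and that $g(0)=\pi\sin\varphi$. It also gives $|g(z)|\le\sum_{j\ne0}(|z-q_j|^{-2}+|z-\overline{q_j}|^{-2})$, so $g$ is bounded on every set that has positive distance from the poles.

\begin{lemma}\label{binet}
For $\beta>0$ we have $\ln Z(\beta)=-\beta\omega_\varphi+\int_0^\infty\e{-\beta x}g(x)\,\dd x$.
\end{lemma}

\begin{proof}
Binet's formula \cite[\S12.31]{WW} states that $\Gamma(w)=\sqrt{2\pi}\,w^{w-1/2}\e{-w+J(w)}$ for $\Re w>0$, where
\[
J(w)=\int_0^\infty\Big(\frac12\coth\frac t2-\frac1t\Big)\frac{\e{-wt}}{t}\,\dd t
=\int_0^\infty\sum_{j=1}^\infty\frac{2\,\e{-wt}}{t^2+4\pi^2j^2}\,\dd t.
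\]
The second equality is the partial fraction expansion of $\coth$. The substitution $t=2\pi x/a$ gives
\[
J(\rho a)=\int_0^\infty\e{-\beta x}\sum_{j=1}^\infty\frac{a}{\pi(x^2+j^2a^2)}\,\dd x
\]
for $a>0$, and by analyticity for $\Re a>0$. Take $a=\ii\,\e{-\ii\varphi}$ and $w=\rho a$. The sum becomes $\sum_{j\ne0}\frac{\ii}{2\pi j(x-q_j)}$, whose real part is $g(x)/6$. Moreover $\Re(w\ln w-w)=\rho\ln(\rho)\sin\varphi-\beta\omega_\varphi/6$, so \eqref{Z} reads $\ln Z=-\beta\omega_\varphi+6\Re J(w)$.
\end{proof}

The following construction applies to any meromorphic $g$ that is regular at $0$. Let $\Omega$ be the open set of those $z$ for which the segment $[0,z]$ contains no pole. The convolution $(h*k)(z)=z\int_0^1h(tz)\,k((1-t)z)\,\dd t$ preserves analyticity on $\Omega$. If $|g|\le M$ on $[0,z]$, then $|g^{*n}(z)|\le M^n|z|^{n-1}$. Hence
\begin{equation}\label{f}
f=\sum_{n=1}^\infty\frac{g^{*n}}{n!}
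\end{equation}
is analytic on $\Omega$, and $f(0)=g(0)$. If $g$ is bounded on the ray $\arg z=\chi$, the convolution theorem gives
\begin{equation}\label{Y}
Y_\chi(\beta):=\exp\int_0^{\e{\ii\chi}\infty}\e{-\beta z}g(z)\,\dd z
=1+\int_0^{\e{\ii\chi}\infty}\e{-\beta z}f(z)\,\dd z
\end{equation}
on the half-plane $\Pi_\chi=\{\beta:|\arg\beta+\chi|<\frac\pi2\}$. The same computation with $|g|$ shows that the last integral converges absolutely, and justifies termwise integration.

For the function \eqref{g}, we have $\omega_\varphi+\Omega=\bbC\setminus\caS$ and $f\ge g>0$ on $[0,\infty[$. Lemma \ref{binet} says that $Z(\beta)=\e{-\beta\omega_\varphi}Y_0(\beta)$. With
\[
\phi(z)=f(z-\omega_\varphi),
\]
this completes the proof of Theorem \ref{thm limit}. It also proves Theorem \ref{thm structure} i) and the analyticity of $\phi$ on $\bbC\setminus\caS$.

\subsection{Crossing a line of poles}

Everything else follows from one proposition, in which the line of poles is rotated onto the positive axis. Define $a_j(\kappa)$ by
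\[
(1-x)^{-\kappa}=\sum_{j=0}^\infty a_j(\kappa)\,x^j\qquad(|x|<1).
\]

\begin{proposition}\label{crossing}
Let $g$ be meromorphic on $\bbC$, let $\kappa\in\bbR$ and $0<\eps<\frac\pi8$, and put $W=\{r\e{\ii\chi}:r\ge0,\ |\chi|\le4\eps\}$. Assume that the only poles of $g$ in $W$ are simple poles at $j\in\bbN$, with residues $-\kappa/(2\pi\ii j)$, and that $g$ is bounded on every subset of $W$ that has positive distance from $\bbN$. Then the function \eqref{f} continues analytically from above across $]0,\infty[\,\setminus\,\bbN$, and for each $j\in\bbN$
\[
f(z)=-\frac{a_j(\kappa)}{2\pi\ii}\Big(\frac1{z-j}+g(0)\ln|z-j|\Big)+O(1)
\qquad(z\to j,\ \Im z\ge0).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the residue theorem.}
Let $0<|\chi|\le4\eps$. On the ray $\arg z=\chi$, the function $g$ is bounded and $g(z)=g(0)+O(|z|)$. Thus
\begin{equation}\label{asym}
Y_\chi(\beta)=1+\frac{g(0)}{\beta}+O(|\beta|^{-2})
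\end{equation}
as $\beta\to\infty$ in any closed subsector of $\Pi_\chi$. For $\chi>0$ and $\beta>0$, integrate $\e{-\beta z}g(z)$ around the sector $-4\eps\le\arg z\le\chi$, $|z|\le n+\frac12$. The contribution of the arc vanishes as $n\to\infty$, and we obtain
\begin{equation}\label{stokes}
Y_\chi(\beta)=\exp\Big(\kappa\sum_{j=1}^\infty\frac{\e{-j\beta}}{j}\Big)Y_{-4\eps}(\beta)
=(1-\e{-\beta})^{-\kappa}\,Y_{-4\eps}(\beta).
\end{equation}
The right hand side does not depend on $\chi$. So the $Y_\chi$ with $0<\chi\le4\eps$ are restrictions of one analytic function $Y$ on $-\frac\pi2-4\eps<\arg\beta<\frac\pi2$. By the identity theorem, $Y$ equals the right hand side of \eqref{stokes} for $0\le\arg\beta<\frac\pi2$.

\smallskip
\emph{Step 2: the singular function.}
Let $\Lambda_0,\Lambda_1,\Lambda_2$ be the half-lines that leave the point $\beta=1$ in the directions $-\frac\pi2-3\eps$, $\frac\pi2-\eps$ and $\frac\pi2+\eps$, respectively. Define
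\[
K(w)=\frac1{2\pi\ii}\int_\Lambda\e{\beta w}\,Y_{-4\eps}(\beta)\,\dd\beta,
\qquad
\Lambda=\begin{cases}
\Lambda_1&\text{if }\ \eps<\arg w<\pi+\eps,\\
\Lambda_2&\text{if }\ {-\eps}<\arg w<\pi-\eps.
\end{cases}
\]
In both cases $|\e{\beta w}|$ decreases exponentially along $\Lambda$. The two definitions agree on the overlap by Cauchy's theorem, since $Y_{-4\eps}$ is bounded and analytic between $\Lambda_1$ and $\Lambda_2$. So $K$ is analytic for $-\eps<\arg w<\pi+\eps$.

Now insert \eqref{asym}. The term $1$ gives $\int_\Lambda\e{\beta w}\dd\beta=-\e{w}/w$. This is the derivative of $\int_\Lambda\e{\beta w}\beta^{-1}\dd\beta$, which therefore differs from $-\ln w$ by an entire function. The error term is integrable, and $|\e{\beta w}|\le|\e{w}|$ on $\Lambda$. Hence
\begin{equation}\label{K}
K(w)=-\frac1{2\pi\ii}\Big(\frac1w+g(0)\ln|w|\Big)+O(1)\qquad(w\to0).
\end{equation}

\smallskip
\emph{Step 3: Laplace inversion.}
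Let $\arg z=2\eps$. By \eqref{Y} and the inversion formula, $2\pi\ii f(z)$ is the principal value integral of $\e{\beta z}(Y(\beta)-1)$, taken upwards along the line through $1$ parallel to the boundary of $\Pi_{2\eps}$. By \eqref{asym} and Jordan's lemma, we may turn each half of this line through the angle $\eps$, onto $\Lambda_1$ and $\Lambda_0$. The function $\e{\beta z}$ has the same integral over both half-lines, so
\[
2\pi\ii f(z)=\int_{\Lambda_1}\e{\beta z}Y(\beta)\,\dd\beta-\int_{\Lambda_0}\e{\beta z}Y(\beta)\,\dd\beta .
\]
Fix $N\in\bbN$. Since $\Re\beta\ge1$ on $\Lambda_1$, \eqref{stokes} gives
\[
Y(\beta)=\sum_{j=0}^{N-1}a_j(\kappa)\,\e{-j\beta}\,Y_{-4\eps}(\beta)+\e{-N\beta}R(\beta)\qquad(\beta\in\Lambda_1)
\]
with a bounded function $R$. Therefore
\begin{equation}\label{translates}
f(z)=\sum_{j=0}^{N-1}a_j(\kappa)K(z-j)
+\int_{\Lambda_1}\e{\beta(z-N)}R(\beta)\,\frac{\dd\beta}{2\pi\ii}
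-\int_{\Lambda_0}\e{\beta z}Y(\beta)\,\frac{\dd\beta}{2\pi\ii}.
\end{equation}
The two integrals are analytic in the half-planes $\eps<\arg(z-N)<\pi+\eps$ and $3\eps-\pi<\arg z<3\eps$, respectively. The intersection $U$ of these half-planes is convex and contains both the ray $\arg z=2\eps$ and the interval $]0,N[$. So \eqref{translates} holds throughout $U\cap\{\Im z>0\}$, and its right hand side continues $f$ across $]0,N[\,\setminus\,\bbN$. Near an integer $j\in\,]0,N[$, every term except $a_j(\kappa)K(z-j)$ is analytic. As $N$ is arbitrary, \eqref{K} finishes the proof.
\end{proof}

\subsection{The singularities of the density}\label{singularities}

We return to the function \eqref{g} and prove the remaining assertions of Theorems \ref{thm structure} and \ref{thm main}. Let $u$ be one of the numbers $\pm\e{\ii\varphi},\pm\e{-\ii\varphi}$. Replacing $g(z)$ by $u\,g(uz)$ replaces $f(z)$ by $u f(uz)$ and moves the pole $ju$ to $j$ without changing its residue. By \eqref{g}, Proposition \ref{crossing} applies for small $\eps$, with $\kappa=3$ if $\Im u<0$ and $\kappa=-3$ if $\Im u>0$. For $\varphi=\frac\pi2$ these values are doubled.

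Thus $f$ continues across the ray through $u$ from its anticlockwise side, except at the points $ju$ with $j\in\bbN$. On that side, boundary included,
\begin{equation}\label{sides}
f(z)=-\frac{c_j}{2\pi\ii}\Big(\frac1{z-ju}+\pi\sin\varphi\,\ln|z-ju|\Big)+O(1)\qquad(z\to ju)
\end{equation}
with $c_j=a_j(\kappa)$. We have $f(\bar z)=\overline{f(z)}$, and passing from $u$ to $\bar u$ reverses the sign of $\kappa$. So the same statements hold on the clockwise side, with $c_j=-a_j(-\kappa)$. For $k\in\bbN$,
\[
a_j(k)=\binom{j+k-1}{j},\qquad a_j(-k)=(-1)^j\binom kj .
\]
Hence $c_j\ne0$ on at least one side, and $f$ is unbounded near $ju$. For $j\ge2$ the two values of $c_j$ differ in modulus, so the two continuations across the segment from $(j-1)u$ to $ju$ differ. This proves Theorem \ref{thm structure} ii), and with it the analyticity of $h_N$ and $\tilde h_N$.

Finally, let $\varphi<\frac\pi2$ and $u=\e{-\ii\varphi}$. Then $\kappa=3$ and the anticlockwise side is the inside of the cone, so \eqref{sides} is \eqref{local}. Complex conjugation gives the corresponding expansion at $\overline{p_j}$. Consider the three compact sectors given by $s\le N$ together with $|\chi|\le\varphi$ or $\varphi\le\pm\chi\le\frac\pi2$. On each of them, the remainder $h_N$ or $\tilde h_N$ extends continuously except possibly at $p_j$ and $\overline{p_j}$, $1\le j\le N$. At these points the poles have been subtracted, and by \eqref{local} the remainder grows at most like the logarithm of the distance. The distance from $z$ to any of these points is at least $\sin\delta\ge2\delta/\pi$. This gives the bound $C(1+|\ln\delta|)$ and proves Theorem \ref{thm main}. \hfill$\Box$

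\end{document}
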